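\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\begin{document}

\title{Bound probes and self-attraction of critical nonlinearly charged black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static equilibria of a charged probe outside a power Maxwell AdS black hole are classified for all dimensions $D\ge4$, powers and nonzero temperatures. There are none below a sharp charge-to-mass threshold, and exactly one stable and one unstable equilibrium above it. For general nonlinear electrodynamics with convex energy density and finite field energy, it is proved that every critical black hole in $D\ge6$ attracts, at every radius, a probe with its own mass-to-charge ratio. The same holds in $D=5$ for subluminal theories, and in all dimensions for the power Maxwell theories of finite field energy. Counterexamples show that the two dimension bounds are optimal. At last, the large $q$ and large $D$ limits are determined.
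\end{abstract}

\maketitle

\section{Introduction}

A charged black hole (BH) in anti-de Sitter (AdS) space-time has a line of first order phase transitions that ends at a critical point \cite{CEJM}. In the extended phase space, where the cosmological constant is a pressure \cite{KRT}, this structure is that of a van der Waals fluid \cite{KM}. Johnson \cite{Johnson} regarded the critical BH as a system of interacting constituents, and modelled one constituent by a probe with the mass-to-charge ratio of the BH. A local minimum of the effective potential would allow constituents to collect in a shell outside the horizon. For the Maxwell field he found numerically, for $4\le D\le10$, that there is no such minimum. We call a BH \emph{self-attractive} if this probe, placed at rest at any exterior radius, is pulled inward.

Nonlinear electrodynamics (NLED) changes both the metric and the electric force. A standard example is the power Maxwell invariant (PMI) theory, with Lagrangian $(-F)^s$ \cite{HM,HV}. Hendi, Taghadomi and Corda \cite{HTC} studied charged probes of critical PMI BHs numerically, for three values of $s$ and several charges and dimensions. They found local minima, and observed that for $s\le1$ these disappear above some dimension $D_0$. Similar numerical studies exist for power Yang--Mills fields and massive gravity \cite{YB1,YB2}.

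The analytic results known to us address neighbouring questions. Static equilibria and their stability are discussed in \cite{ZLL,LWZ}, and a charge-to-mass threshold for planar Maxwell BHs is noted in \cite{HKPT}. A topological argument shows that circular orbits of massive charged particles around AdS BHs come in stable--unstable pairs \cite{Song}, but it does not bound the number of pairs. Russo and Townsend \cite{RT} showed that asymptotically flat extremal BHs of causal NLED in $D=4$ \emph{repel} each other at large distance. Self-attraction is therefore not a general property of nonlinearly charged BHs.

Here we first solve the static PMI problem (Theorem 1). We then prove self-attraction of critical BHs without specifying the Lagrangian, together with a lower bound on the charge that a bound probe must carry (Theorem 2). This proves Johnson's observation in every dimension, and gives a dimension $D_0$ that is independent of the theory. Next we show that the hypotheses cannot simply be dropped in $D=4,5$ (Theorem 3). Finally, we obtain the dependence on the charge and the large $D$ behavior of the threshold (Theorem 4).

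\section{Einstein-NLED gravity in anti-de Sitter space-time}

We set $G=c=1$, $n=D-2$, $d=D-3$, and let $\omega$ be the volume of the unit $n$-sphere. The action is
\begin{equation}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,\big[\mathcal R-2\Lambda+\mathcal L(F)\big],\qquad
\Lambda=-\frac{n(n+1)}{2}\lambda,\qquad \lambda=l^{-2}>0,
\end{equation}
with $F=F_{\mu\nu}F^{\mu\nu}$. Consider the electrically charged solution
\begin{equation}
ds^2=-Y(r)dt^2+\frac{dr^2}{Y(r)}+r^2d\Omega_n^2 ,
\end{equation}
with radial field $E=-\Phi'>0$, so that $F=-2E^2$. The Gauss law and the energy density read
\begin{equation}
\mathcal D\equiv\frac1{16\pi}\frac{d\mathcal L}{dE}=\frac{Q}{\omega r^n},\qquad
\rho=\int_0^{\mathcal D}E\,d\mathcal D .
\end{equation}
We assume that $E(\mathcal D)$ is $C^1$ for $\mathcal D>0$, and define
\begin{equation}
v^2=\frac{d\ln E}{d\ln\mathcal D}.
\end{equation}
This is the squared local speed of a wave that is polarized along the background field and travels perpendicular to it. We call the theory \emph{admissible} if $v^2>0$, so that $\rho(\mathcal D)$ is convex, and the field energy outside a sphere is finite. We call it \emph{subluminal} if also $v^2\le1$.

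It is convenient to introduce
\begin{equation}
j(r)=\frac{16\pi QE}{n\omega},\qquad
h(r)=\frac{16\pi\rho}{n}=n\int_r^\infty\frac{j(x)}{x^{n+1}}\,dx,\qquad
p(r)=-\frac{rj'}{j}=nv^2 .
\label{jh}
\end{equation}
In an admissible theory $j$ is decreasing and integrable at infinity. In a subluminal one, $r^nj$ is also nondecreasing. The Einstein equations reduce to
\begin{equation}
(r^dY)'=r^d\tau,\qquad \tau(r)=\frac dr+r\kappa(r),\qquad \kappa(r)=(n+1)\lambda-h(r).
\label{einstein}
\end{equation}
For finite field energy the solution and its mass are
\begin{equation}
Y=1+\lambda r^2-\frac1{r^d}\Big(m-\int_r^\infty x^nh\,dx\Big),\qquad M=\frac{n\omega}{16\pi}\,m .
\label{Y}
\end{equation}

The Hawking temperature is $T=\tau(r_+)/4\pi$. The function $\tau$ is thus the isobar at fixed $Q$, and a critical point is a solution of $\tau'(r_+)=\tau''(r_+)=0$. Since $\kappa'=njr^{-n-1}$, we have
\begin{equation}
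\tau'=-\frac d{r^2}+\kappa+\frac{nj}{r^n},\qquad
\tau''=\frac{2d}{r^3}-\frac{n(d+p)j}{r^{n+1}} .
\label{taud}
\end{equation}
For a critical BH we measure lengths in units of $r_+=r_{\rm cr}$, and write $j_1=j(1)$ and $p_1=p(1)$. The critical point conditions become
\begin{equation}
\kappa(1)=d-nj_1,\qquad j_1=\frac{2d}{n(d+p_1)} .
\label{crit}
\end{equation}
Integrating (\ref{einstein}) from the horizon gives
\begin{equation}
Y=1-r^{-d}+\mathcal I[\kappa],\qquad
\mathcal I[f](r)\equiv r^{-d}\int_1^rx^nf(x)\,dx,\qquad
\kappa(r)=d-nj_1+n\int_1^r\frac{j\,dx}{x^{n+1}} .
\label{Ycrit}
\end{equation}
The condition $Y(1)=0$ gives $m=1+\lambda+\int_1^\infty x^nh\,dx$. Exchanging the order of integration in (\ref{jh}), one finds $(n+1)\int_1^\infty x^nh\,dx=n\int_1^\infty j\,dx-h(1)$. Together with (\ref{crit}), this yields the Smarr-type formula
\begin{equation}
m=\frac n{n+1}\Big(2-j_1+\int_1^\infty j\,dx\Big).
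\label{mass}
\end{equation}
A similar manipulation is used for extremal BHs in \cite{RT}.

Now consider a probe of mass $\mu>0$, charge $e$ and angular momentum $L$. The Hamilton--Jacobi equation leads to the effective potential \cite{Johnson,HTC}
\begin{equation}
V_{\rm eff}=e\Phi+\sqrt W,\qquad W=Y\Big(\mu^2+\frac{L^2}{r^2}\Big).
\end{equation}
For $L=0$ and finite $M$, the identity $QE/M=j/m$ gives
\begin{equation}
V_{\rm eff}'=\frac{\mu j}{m}\big[\eta_{\rm eq}(r)-\eta\big],\qquad
\eta=\frac{e/\mu}{Q/M},\qquad
\eta_{\rm eq}(r)=\frac{mY'}{2j\sqrt Y}.
\label{force}
\end{equation}
The BH is self-attractive precisely when $\eta_{\rm eq}(r)>1$ for all $r>r_+$. For a non-extremal BH, $\eta_{\rm eq}\to+\infty$ both at the horizon and at infinity. We denote its minimum by $\eta_*$.

For PMI theory, $\mathcal L=(-F)^s$ with $s>1/2$, one has
\begin{equation}
v^2=\frac1{2s-1},\qquad E=E_0r^{-p},\qquad
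Y=1+\lambda r^2-\frac m{r^d}+\frac u{r^{d+\alpha}},\qquad \alpha=p-1,\qquad u\alpha>0 .
\label{PMI}
\end{equation}
Here $p=n/(2s-1)$ is constant, and the logarithmic case $s=(D-1)/2$ is excluded, as in \cite{HTC}. The theory is admissible exactly when $p>1$, that is, $s<(D-1)/2$. Our $Q$ is the Gauss charge, which has the same normalization as $e$. The charge defined in \cite{HTC} is $(2s-1)Q$.

\section{Effective potential of PMI black holes}

The following theorem does not assume criticality or finite field energy.

\begin{theorem}
Consider a non-extremal PMI AdS BH with $D\ge4$, $s>1/2$ and $s\ne(D-1)/2$. Suppose that $L=0$, or that $s=1$, or that $D\ge6$ and $1\le s\le\frac{3(D-1)}{2(D+1)}$. Then
\begin{equation}
2WW''+\frac{2p}{r}WW'-W'^2=0
\label{infl}
\end{equation}
has exactly one root $r_*>r_+$. Let $\sigma_*$ be the value of $\sigma(r)=W'/(2\mu E\sqrt W)$ at $r_*$.

(i) If $e/\mu\le\sigma_*$, then $V_{\rm eff}$ is strictly increasing outside the horizon.

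(ii) If $e/\mu>\sigma_*$, then $V_{\rm eff}$ has exactly two stationary points, a nondegenerate maximum and a nondegenerate minimum, with $r_+<r_{\max}<r_*<r_{\min}$.

For $L=0$ one has $\sigma_*>0$.
\end{theorem}

\begin{pf}
We use the electrostatic potential as the radial coordinate. Up to a constant factor, this means differentiating with $\partial=r^p\,d/dr$. Then $V_{\rm eff}'=\mu E(\sigma-e/\mu)$, and $\sigma$ is a positive constant times $\partial\sqrt W$. Moreover,
\begin{equation}
\partial^2\sqrt W=\frac{\mathcal G}{4W^{3/2}},\qquad
\mathcal G=2W\partial^2W-(\partial W)^2,\qquad
\partial\mathcal G=2W\,\partial^3W ,
\label{G}
\end{equation}
and $\mathcal G$ is $r^{2p}$ times the left side of (\ref{infl}). The third derivative is computed from
\begin{equation}
\partial^3r^{-a}=-a(a-\alpha)(a-2\alpha)\,r^{3\alpha-a}.
\label{third}
\end{equation}
We claim that $\partial^3W$ is positive at large $r$ and has at most one zero.

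For $L=0$, Eq. (\ref{third}) gives
\begin{equation}
\frac{r^{d-3\alpha}}{\mu^2}\,\partial^3W=4(1+\alpha)(2+\alpha)\lambda r^{d+2}+md(d-\alpha)(d-2\alpha)-ud(d+\alpha)(d-\alpha)r^{-\alpha}.
\end{equation}
If $-1<\alpha<d$, the right side increases strictly to $+\infty$, because $u\alpha>0$. If $\alpha\ge d$, then $u>0$, and $Y(r_+)=0$ forces $m>0$. In that case the first term is positive and the others are nonnegative.

For $L\ne0$ and $D\ge5$, the hypothesis on $s$ says that $(d+2)/2\le\alpha\le d$. Apart from a constant and the term $\mu^2\lambda r^2$, $W$ consists of powers $r^{-a}$. Their coefficients are positive for $a=2,\ d+\alpha,\ d+2+\alpha$ and negative for $a=d,\ d+2$. By (\ref{third}), each contributes a nonpositive multiple of $r^{-a}$ to $r^{-3\alpha}\partial^3W$. Hence that function increases strictly to $+\infty$. In the remaining case, $D=4$ and $s=1$, one has
\[
\partial^3W=24\mu^2\lambda r^5+6mL^2-24uL^2/r ,
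\]
which also increases to $+\infty$. This proves the claim.

By (\ref{G}), $\mathcal G$ is either increasing, or first decreasing and then increasing. At the horizon $\mathcal G=-(\partial W)^2<0$, while at infinity $\mathcal G\sim4\mu^4\lambda^2(1+\alpha)r^{4+2\alpha}>0$. So $\mathcal G$ has exactly one zero $r_*$, with $\sigma'<0$ before it and $\sigma'>0$ after it. Since $\sigma\to+\infty$ at both ends, (i) and (ii) follow.

Finally, $r^{d+1}Y'=2\lambda r^{d+2}+dm-u(d+\alpha)r^{-\alpha}$ is increasing and is positive at $r_+$. Thus $Y'>0$ outside the horizon, and $\sigma_*>0$ for $L=0$.
\end{pf}

In particular, outside any non-extremal Reissner--Nordstr\"om--AdS BH, a probe with given $\mu$, $e$ and $L$ has at most one stable circular orbit radius.

For an admissible PMI theory at its critical point, Eqs. (\ref{jh}) and (\ref{crit}) give $j=j_1r^{-p}$ and
\begin{equation}
j_1=\frac{2d}{n(d+p)},\qquad
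\lambda=\frac{d(n+p-2)}{(n+1)(n+p)},\qquad
u=\frac{2d}{(d+p)(n+p)(p-1)},\qquad m=1+\lambda+u .
\label{PMIcrit}
\end{equation}
For example, for $D=4$ and $s=1$,
\begin{equation}
\eta_{\rm eq}(r)=\frac{2\sqrt6}{3}\,\frac{r^4+4r-1}{\sqrt{r^4+6r^2-8r+1}},\qquad
r_*^6+9r_*^4-16r_*^3+3r_*^2-5=0 .
\end{equation}
Hence $r_*\simeq1.42$ and $\eta_*\simeq5.93$. Since $M/Q=4/\sqrt6$, a minimum exists exactly when $0<\mu/e<4/(\sqrt6\,\eta_*)\simeq0.275$. This agrees with the minimum seen at $\mu/e=0.25$ in \cite{Johnson}. The value $r_{\min}=194.63$ tabulated in \cite{HTC} for $q=10$, where $r_{\rm cr}=10\sqrt6$, corresponds to $\eta\simeq100$. That minimum therefore belongs to a probe whose charge-to-mass ratio is far larger than that of the BH.

\section{The critical mass-to-charge ratio in general NLED}

From now on $L=0$ and the BH is critical.

\begin{theorem}
A critical AdS BH of an admissible NLED is self-attractive in each of the following cases:

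(a) $D\ge6$;

(b) $D=5$, and $v^2\le1$ outside the horizon;

(c) $D=4$ or $5$, and $v^2\ge1/(D-2)$ at the horizon.

\noindent Moreover, for $D\ge6$,
\begin{equation}
\eta_*>\beta_D\equiv\frac{(D-2)(D-5)}{2(D-1)}\sqrt{\frac{2(D-3)}{D-1}} .
\label{beta}
\end{equation}
\end{theorem}

\begin{pf}
By (\ref{crit}), $j_1\le j_*$, where $j_*=2/n$ in cases (a) and (b), and $j_*=2d/n^2$ in case (c). In every case $j_*\le2/3$ and
\[
\ell\equiv\frac{d-nj_*}{n+1}\ge0 .
\]
Fix a radius $R>1$ and put $J=j(R)$, so that $0<J\le j_*$. Below, functions and their $r$-derivatives are evaluated at $r=R$, and $J$ is treated as a constant.

\emph{Step 1: a comparison inequality.} If $f$ is nonnegative and nondecreasing on $[1,R]$, then $0\le\mathcal I[f]\le R^2f(R)/(n+1)$. Therefore
\begin{equation}
R\,\mathcal I[f]'=R^2f(R)-d\,\mathcal I[f]\ \ge\ 2\,\mathcal I[f]\ \ge0 .
\label{comp}
\end{equation}

\emph{Step 2: the bound (\ref{beta}), and $D\ge8$.} Let $D\ge6$, so that $\ell=(D-5)/(D-1)$. The function $\kappa-(n+1)\ell$ is nonnegative and nondecreasing. Put $z=\ell R^2+\mathcal I[\kappa-(n+1)\ell]$. By (\ref{Ycrit}), $Y=1+z-(1+\ell)R^{-d}$, and by (\ref{comp}), $RY'>2z$. Since $z/\sqrt{1+z}$ increases with $z$,
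\[
\frac{Y'}{2\sqrt Y}>\frac{z}{R\sqrt{1+z}}\ge\frac{\ell R}{\sqrt{1+\ell R^2}}\ge\frac{\ell}{\sqrt{1+\ell}} .
\]
Equation (\ref{mass}) gives $m\ge1+\ell$, and $J\le2/n$. Hence $\eta_{\rm eq}(R)>\frac n2\ell\sqrt{1+\ell}=\beta_D$. The number $\beta_D$ increases with $D$, and $\beta_8=\frac97\sqrt{10/7}>1$. This settles $D\ge8$.

\emph{Step 3: reduction to an explicit inequality.} On $[1,R]$ write
\[
\kappa(x)=(n+1)\ell+J(1-x^{-n})+f(x).
\]
Then $f(1)=n(j_*-j_1)\ge0$ and $f'=n(j-J)x^{-n-1}\ge0$. Consequently $Y=A+JB+\mathcal I[f]$, where
\begin{equation}
A=1+\ell r^2-\frac{1+\ell}{r^d},\qquad
B=\mathcal I[1-x^{-n}]=\frac{r^2}{n+1}-\frac1{r^{d-1}}+\frac{n}{(n+1)r^d}.
\label{AB}
\end{equation}
In particular, $Y>0$ and $Y'>0$. Since $\int_1^\infty j\,dx\ge J(R-1)$, Eq. (\ref{mass}) gives
\begin{equation}
\frac mJ\ge N\equiv\frac n{n+1}\Big(\frac{2-j_*}{J}+R-1\Big)\ge\frac R2 .
\label{N}
\end{equation}
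In case (b) we also have $j(x)\ge JR^3/x^3$ for $x\ge R$, so that $\int_R^\infty j\,dx\ge JR/2$. In that case we add $R/2$ inside the bracket that defines $N$.

By (\ref{comp}) and (\ref{N}), $N\mathcal I[f]'\ge\mathcal I[f]$ and $NB'\ge B$. Therefore
\begin{equation}
\frac mJY'-Y-1\ \ge\ K\equiv N(A'+JB')-A-JB-1\ \ge\ NA'-A-1 .
\label{K}
\end{equation}
If $K>0$, then $\eta_{\rm eq}(R)>(1+Y)/(2\sqrt Y)\ge1$. It remains to prove that $K>0$.

\emph{Step 4: $D=7$, $D=6$, and $D=5$ in case (c).} We use the last expression in (\ref{K}), with $J$ replaced by $j_*$ in $N$. This gives
\[
\begin{array}{c|c|c|c|l}
D&j_*&\ell&\text{lower bound on }N&\text{lower bound on }K+2\\ \hline
7&2/5&1/3&5(R+3)/6&\frac29R^2+\frac53R+\frac{52}9R^{-4}+\frac{40}3R^{-5}\\[2pt]
6&1/2&1/5&4(R+2)/5&\frac1{25}\big(3R^2+16R+102R^{-3}+144R^{-4}\big)\\[2pt]
5&4/9&1/6&3(2R+5)/8&\frac1{12}R^2+\frac58R+\frac{35}{12}R^{-2}+\frac{35}8R^{-3}
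\end{array}
\]
For $D=7$, the second term is at least $2$ when $R\ge6/5$, and the third exceeds $2$ when $R\le6/5$. For $D=6$, the arithmetic-geometric mean inequality gives
\[
3R^2+144R^{-4}\ge3\,(324)^{1/3}>20,\qquad
16R+102R^{-3}\ge4\big[102\,(16/3)^3\big]^{1/4}>44 .
\]
For $D=5$, it gives
\[
\tfrac1{12}R^2+\tfrac{35}{12}R^{-2}\ge\tfrac{\sqrt{35}}6>\tfrac12,\qquad
\tfrac58R+\tfrac{35}8R^{-3}\ge4\big[\tfrac{35}8\big(\tfrac5{24}\big)^3\big]^{1/4}>\tfrac32 .
\]
Thus $K>0$ in all three cases.

\emph{Step 5: $D=4$.} Here $j_*=1/2$, $\ell=0$ and $N=1/J+2(R-1)/3$. Substituting (\ref{AB}) in $K$ gives
\[
K=\frac{1/J-2}{R^2}+\frac{2R}3+\frac5{3R}+\frac2{3R^2}-2+J\,\frac{(R-1)^2(R^2-2R+4)}{9R^2} .
\]
The first and last terms are nonnegative, and $\frac{2R}3+\frac5{3R}\ge\frac23\sqrt{10}>2$. So $K>0$.

\emph{Step 6: $D=5$ in case (b).} Here $j_*=2/3$, $\ell=0$ and $N=1/J+(9R-6)/8$. We obtain
\[
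K=\frac2{JR^3}+JC+\frac R2+\frac{17}{4R^2}-\frac3{R^3}-2,
\]
where
\[
16R^3C=5R^5-6R^4+34R^2-51R+18=(R-1)(5R^4-R^3-R^2+33R-18)>0 .
\]
Since $J\le2/3$, we have $K\ge R/2+17/(4R^2)-2$. This is positive for $R\ge4$. It is also positive on $(1,2]$, where it decreases to the value $1/16$.

For $2\le R\le4$, note that $16R^3C-2R^5=3R^4(R-2)+34R^2-51R+18>0$. So $C\ge R^2/8$, and
\[
\frac2{JR^3}+JC\ge2\sqrt{\frac{2C}{R^3}}\ge R^{-1/2}\ge\frac12 .
\]
Using also $3/R^3\le3/(2R^2)$, we find
\[
K\ge\frac R2+\frac{11}{4R^2}-\frac32\ge3\Big(\frac{11}{64}\Big)^{1/3}-\frac32>0 .
\]
This completes the proof.
\end{pf}

Every admissible PMI theory has $v^2>1/(D-2)$. Hence \emph{all critical PMI BHs with $D\ge4$ and $1/2<s<(D-1)/2$ are self-attractive}, including the Maxwell ones.

Born--Infeld theory has $E\propto\mathcal D/\sqrt{1+\mathcal D^2/b^2}$ and $v^2=(1+\mathcal D^2/b^2)^{-1}$. It is subluminal, so all its critical BHs in $D\ge5$ are self-attractive. In $D=4$ it can have two critical points \cite{GMK}. There $(1+p)j\propto(1+2v^2)\sqrt{1-v^2}$, and $v^2$ increases with $r$. By (\ref{taud}), $\tau'''(1)\ge0$ exactly when $v^2\ge1/2$ at the horizon. Case (c) thus covers every Born--Infeld critical point of van der Waals type, meaning $\tau'''(1)>0$.

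The restrictions on the dimension in (a) and (b) are optimal.

\begin{theorem}
In each of the following settings there is a theory, with a Maxwell weak field limit, and a critical AdS BH outside which the probe with $\eta=1$ has a local minimum of $V_{\rm eff}$.

(i) $D=4$, with a subluminal theory. The critical point is of van der Waals type, and the critical isobar is strictly increasing.

(ii) $D=5$, with an admissible theory.
\end{theorem}

\begin{pf}
Take a positive $C^1$ function $j$ on $(0,\infty)$ with $j'<0$, such that $r^nj$ has a finite positive limit at infinity. At fixed $Q$, it defines $E(\mathcal D)$ through (\ref{jh}), and hence an admissible theory. We choose $Q$ so that $E\sim4\pi\mathcal D$ at weak field. Suppose that $j_1$ satisfies the second equation in (\ref{crit}), that $\lambda=\kappa(\infty)/(n+1)$ is positive, and that $\tau>0$ for $r\ge1$. Then (\ref{Ycrit}) is a critical AdS BH. It suffices to show that $\eta_{\rm eq}(2)<1$, since $V_{\rm eff}'$ is then negative at $r=2$ and positive at large $r$.

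(i) Define
\[
j_0(r)=\begin{cases}1-r/6,&r\le4,\\ 16/(3r^2),&r\ge4,\end{cases}\qquad
j(r)=\frac{j_0(r)+\varepsilon(1+r)^{-2}}{1+\varepsilon/2},\qquad \varepsilon>0 .
\]
The function $j$ is $C^1$, decreasing and strictly convex, and $r^2j$ is increasing. So the theory is subluminal. Also $j(1)-j'(1)=1$, which is the required condition on $j_1$.

By (\ref{taud}), $\tau''=2(1-j+rj')/r^3$. Strict convexity makes this negative for $r<1$ and positive for $r>1$. Hence $\tau'>0$ for $r\ne1$, and $\tau'''(1)=2j''(1)>0$. In addition, $\tau(1)=2-2j_1>0$.

As $\varepsilon\to0$, Eqs. (\ref{Ycrit}) and (\ref{mass}) give $\lambda\to1/96$, $m\to17/6$, and $Y\to(r^2-1)/(6r)$ in $C^1[1,4]$. In this limit
\[
Y(2)=\tfrac14,\qquad Y'(2)=\tfrac5{24},\qquad j(2)=\tfrac23,\qquad \eta_{\rm eq}(2)=\tfrac{85}{96}<1 .
\]
Any sufficiently small $\varepsilon$ therefore works.

(ii) Let $j_0=2/3$ on $[1,2]$ and $j_0=0$ for $r>2$. Choose smooth positive profiles with $j'<0$ and $r^{-3}$ tails that converge to $j_0$ in $C^1[1,2]$ and in $L^1[1,\infty)$. Multiply each by a constant, which tends to $1$, so that $j_1=4/[3(2+p_1)]$. Then $\kappa(1)=2-3j_1>0$, so $\lambda>0$ and $\tau>0$ for $r\ge1$. In the limit, $Y=A+\frac23B$ on $[1,2]$ with $\ell=0$, and
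\[
m=\tfrac32,\qquad Y(2)=\tfrac{29}{24},\qquad Y'(2)=\tfrac{23}{24},\qquad
\eta_{\rm eq}(2)^2=\tfrac{14283}{14848}<1 .
\]
Any sufficiently close approximant works.
\end{pf}

\section{Effective potential in the limits of large $q$ and large $D$}

We return to admissible PMI theories, with the charge parameter $q\propto E_0$ of \cite{HTC}. The quantities (\ref{PMIcrit}) do not contain $q$. At fixed $\eta$, the function $V_{\rm eff}/\mu$ of $r/r_{\rm cr}$ is therefore exactly independent of $q$, and so is $\eta_*$.

Restoring units, (\ref{crit}) gives $r_{\rm cr}^{\,n+p-2}\propto q^{2s}$, while $M\propto r_{\rm cr}^d$ and $Q\propto q^{2s-1}$. For a probe with fixed $e/\mu>0$ this means
\begin{equation}
\eta\propto q^{\,(2s-1)(s-1)/(Ds-4s+1)} .
\end{equation}
By Theorem 1, for $s\ne1$ there is exactly one charge $q_*$ at which the potential well appears. The well exists for $q>q_*$ if $s>1$, and for $q<q_*$ if $s<1$. For $s=1$ its existence does not depend on $q$.

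Next, consider the dimension. By (\ref{beta}), a probe with given $\eta$ has no static equilibrium in any admissible theory once $D\ge6$ and $\beta_D\ge\eta$. The disappearance of the minimum, observed in \cite{HTC} for $s\le1$, thus occurs for every $s$ and for every admissible Lagrangian. The next theorem gives the growth of the threshold.

\begin{theorem}
Let $D\to\infty$.

(i) For the conformal PMI theory, $s=D/4$, one has $\eta_*\sim\beta_D\sim D/\sqrt2$. The bound (\ref{beta}) is thus asymptotically sharp.

(ii) For fixed $s>1/2$ and $k=1/(2s-1)$,
\begin{equation}
\eta_*\sim\begin{cases}
(1+k)\sqrt{k-\tfrac12}\,\Big(\dfrac{2k-1}{2k-2}\Big)^{k-1}D^2,&s<1,\\[8pt]
\sqrt2\,D^2,&s=1,\\[4pt]
\dfrac{1+k}{\sqrt2\,k^k(1-k)^{1-k}}\;D^{1+k},&s>1 .
\end{cases}
\end{equation}
\end{theorem}

\begin{pf}
(i) Here $p=2$, and (\ref{PMIcrit}) gives $\lambda\to1$, $u\to0$, $m\to2$ and $j_1\sim2/D$. At $r=1+D^{-1/2}$ we have $Y\to2$ and $Y'\to2$, so $\eta_{\rm eq}\sim D/\sqrt2$. This upper bound on $\eta_*$ matches the lower bound (\ref{beta}).

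(ii) Now $p=nk$, $\lambda\to1$, $u=O(D^{-2})$, $m\to2$ and $j_1\sim2/[(1+k)D]$. Put $Z=r^d$ and fix any $Z_0>1$. Uniformly for $Z_0\le Z\le D^2$,
\[
r^p\sim Z^k,\qquad Y\sim2(1-1/Z),\qquad Y'\sim2(1+D/Z).
\]
Therefore
\[
\eta_{\rm eq}\sim\frac{(1+k)\,D\,Z^k\,(1+D/Z)}{\sqrt{2(1-1/Z)}} .
\]
By the proof of Theorem 1, $\eta_{\rm eq}$ first decreases and then increases. Its global minimum therefore lies in any interval whose endpoint values both exceed some interior value.

For $k>1$, $\eta_{\rm eq}/D^2$ converges locally uniformly in $Z>1$ to $(1+k)Z^{k-1}/\sqrt{2(1-1/Z)}$. This limit diverges at both ends and has its minimum at $Z=(2k-1)/(2k-2)$.

For $k<1$, put $Z=D\zeta$. Then $\eta_{\rm eq}/D^{1+k}$ converges locally uniformly in $\zeta>0$ to $(1+k)(\zeta^k+\zeta^{k-1})/\sqrt2$. This limit diverges at both ends and has its minimum at $\zeta=(1-k)/k$.

For $k=1$, the values of $\eta_{\rm eq}/D^2$ at $Z=2$, $\sqrt D$ and $D$ tend to $2$, $\sqrt2$ and $2\sqrt2$. The minimum thus lies in $2\le Z\le D$, where $\eta_{\rm eq}\ge\sqrt2D^2(1+o(1))$.

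Evaluating the limiting minima gives the stated constants.
\end{pf}

\section{Concluding remarks}

We have replaced the numerical analysis of static probes in \cite{Johnson,HTC} by an exact classification for PMI BHs. We have also shown that self-attraction at the critical point is largely independent of the electromagnetic Lagrangian. Convexity of the energy density and finite field energy suffice for $D\ge6$, and subluminality suffices for $D=5$. In $D=4$ even subluminality is not enough: a critical BH of van der Waals type can hold a probe with its own mass-to-charge ratio at rest outside the horizon.

All results are in the probe approximation. The examples of Theorem 3 specify the Lagrangian only for electric fields, and we make no claim about causality in backgrounds with magnetic fields. The horizon condition in Theorem 2(c) is sufficient, but we have not determined its optimal constant. The count of circular orbits for $L\neq0$ outside the range of Theorem 1 is also left open.

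\begin{thebibliography}{99}
\bibitem{CEJM} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D \textbf{60}, 064018 (1999).
\bibitem{KRT} D. Kastor, S. Ray and J. Traschen, Class. Quantum Grav. \textbf{26}, 195011 (2009).
\bibitem{KM} D. Kubiz\v n\'ak and R. B. Mann, JHEP \textbf{07}, 033 (2012).
\bibitem{Johnson} C. V. Johnson, \emph{Critical black holes in a large charge limit}, arXiv:1705.01154.
\bibitem{HM} M. Hassa\"ine and C. Mart\'inez, Class. Quantum Grav. \textbf{25}, 195023 (2008).
\bibitem{HV} S. H. Hendi and M. H. Vahidinia, Phys. Rev. D \textbf{88}, 084045 (2013).
\bibitem{HTC} S. H. Hendi, Z. S. Taghadomi and C. Corda, \emph{New aspect of critical nonlinearly charged black hole}, arXiv:1803.10767.
\bibitem{YB1} P. K. Yerra and C. Bhamidipati, \emph{A note on critical nonlinearly charged black holes}, arXiv:1806.08226.
\bibitem{YB2} P. K. Yerra and C. Bhamidipati, \emph{Critical heat engines in massive gravity}, arXiv:2005.10115.
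\bibitem{ZLL} Q.-Q. Zhao, Y.-Z. Li and H. L\"u, \emph{Static equilibria of charged particles around charged black holes: chaos bound and its violations}, arXiv:1809.04616.
\bibitem{LWZ} H. L\"u, Z.-L. Wang and Q.-Q. Zhao, \emph{Black holes that repel}, arXiv:1901.02894.
\bibitem{HKPT} C. P. Herzog, I. R. Klebanov, S. S. Pufu and T. Tesileanu, \emph{Emergent quantum near-criticality from baryonic black branes}, arXiv:0911.0400.
\bibitem{Song} Y. Song, J. Li, Y. Cen, K. Diao, X. Zhao and S. Shi, arXiv:2504.05061.
\bibitem{RT} J. G. Russo and P. K. Townsend, \emph{Weak gravity and causal electrodynamics}, arXiv:2612.29819.
\bibitem{GMK} S. Gunasekaran, D. Kubiz\v n\'ak and R. B. Mann, JHEP \textbf{11}, 110 (2012).
\end{thebibliography}

\end{document}
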